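\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\par\medskip\refstepcounter{equation}\noindent{\bf(\theequation) #1.} }
\newenvironment{stat}[1]{\head{#1}\itshape}{\par\medskip}
\newenvironment{item0}[1]{\head{#1}}{\par\medskip}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\X}{\mathcal X}\newcommand{\Y}{\mathcal Y}\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}\newcommand{\OO}{\mathcal O}\newcommand{\J}{\mathcal J}
\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\Bun}{\mathrm{Bun}}\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Inv}{\operatorname{Inv}}\newcommand{\codim}{\operatorname{codim}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf Singularities of nonabelian theta divisors\\[5pt] below the critical level}

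\begin{quote}\small
{\bf Abstract.} Let $G$ be a simple, simply connected group with dual Coxeter number $h$. We bound the codimension of every log canonical center of every effective $\Q$-divisor on the stack of $G$-bundles over a curve by a count of affine roots. For a divisor of level $t<h$, the count is at most $h\dim G/(6(h-t))$, whatever the curve and its genus. The bound persists with parabolic and level structures, and along the boundary formed by the bundle chains of Martens-Thaddeus on a nodal curve. In this generality it is attained for every dominant weight. It also holds for centers of $F$-purity in positive characteristic.
\end{quote}

\noindent
Let $G$ be a simple, simply connected complex group and $C$ a smooth projective curve. The Picard group of the stack $\Bun_G$ of $G$-bundles on $C$ has a positive generator $\LL$ \cite{ls,faltings}, and sections of $\LL^m$ are called {\it nonabelian theta functions of level $m$}. The Verlinde formula counts them. They can be studied by letting $C$ acquire nodes, which leads to the degenerations of Gieseker \cite{gieseker} and Kausz \cite{kausz} and calls for modular compactifications of $G$, such as those of Martens-Thaddeus \cite{mt}. But counting these functions does not tell us how singular their zero divisors can be.

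For a principally polarized abelian variety, Koll\'ar \cite{kollar1} and Ein-Lazarsfeld \cite{el} proved that $\frac1mD$ is log canonical for every $D\in|m\Theta|$. Their proofs move the divisor by translations, and $\Bun_G$ has no translations. In the nonabelian case, the work of Laszlo \cite{laszlo} and of Casalaina-Martin and Teixidor i Bigas \cite{ct} concerns the particular divisor of vector bundles having a section, and rests on its determinantal equation.

We treat all theta functions, for all $G$ and all curves, by using chains of Hecke modifications in place of translations. The answer is governed by the dual Coxeter number $h$. The canonical bundle of $\Bun_G$ is $\LL^{-2h}$, so up to sign $h$ is the critical level of the loop group.

\medskip\noindent{\it The main result.}
A $\Q$-divisor has {\it level} $t$ if its class is $t$ times that of $\LL$. We measure its singularities by its {\it centers}, defined in \eqref{center}. These include all log canonical centers and all irreducible components of the loci where it is not Kawamata log terminal (klt), or not log canonical. Let $\bar\rho$ be half the sum of the positive roots of $G$, and normalize the inner product so that long roots have square 2.

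\medskip\noindent{\bf Theorem.} {\it Let $D$ be an effective $\Q$-divisor on $\Bun_G$ of level $t<h$. Every center of $D$ has codimension at most
$$n(t)=\sum_{\alpha>0}\left\lfloor\frac{(\bar\rho,\alpha)}{h-t}\right\rfloor\ \le\ \frac{h\dim G}{6\,(h-t)},$$
and the number of centers is bounded in terms of $G$ and $t$ alone.}

\medskip
Thus the singularities of a theta function of arbitrarily high level $m$, as far as they are seen by exponents up to $t/m$, always appear in a codimension that is independent of the genus. The first case, $n(t)=0$ for $t<1$, is the analogue of the theorem of Koll\'ar and Ein-Lazarsfeld. For $SL_2$, a center of codimension $c$ requires level at least $2-1/c$.

The natural statement, \eqref{main}, is on bundles with a parabolic structure at one point and any structure whatever along a finite subscheme elsewhere. A divisor then has an affine weight $\lambda$, and the bound is the number of positive real affine roots $\beta$ with $\pr{\lambda}{\beta^\vee}\ge\pr{\rho}{\beta^\vee}$. We prove in \eqref{sharp} that this number is attained for every dominant $\lambda$.

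Two limitations should be stated. The examples attaining the bound use a level structure on $\PP^1$, and we do not know whether it is optimal on $\Bun_G$ itself. Also, we obtain no bound on codimension between the levels $h$ and $2h$, so the K-stability of the moduli spaces is not decided here.

\medskip\noindent{\it Summary of the paper.}
The stacks and their Hecke lines are introduced in \S1. In \S2 we sweep out a closed substack by one family of Hecke lines after another, and find a Bott-Samelson variety meeting it in finitely many points. This sweeping is familiar for subvarieties of flag varieties, where Brion used it to study singularities \cite{brion}. In \S3 Nadel vanishing on that Bott-Samelson variety gives the bound. The theorem above and its consequences are deduced in \S4, and \S5 treats bundle chains. Sharpness is proved in \S6 and the version in positive characteristic in \S7. Finally \S8 compares the result with what is known for projective spaces and flag varieties.

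\medskip\noindent{\it Notation.}
The ground field $k$ is algebraically closed in \S\S1, 2 and 7, and is $\C$ elsewhere. An effective $\Q$-divisor is a nonnegative rational multiple of an effective Cartier divisor. Codimensions on a stack are computed in smooth charts.

\section{Stacks of bundles and Hecke lines}

\begin{item0}{Notation}
Fix $x\in C$, a formal coordinate $z$ at $x$, and a Borel subgroup $B\subset G$. In $LG=G(k((z)))$, let $I$ be the Iwahori subgroup, $U$ its pro-unipotent radical, and $P_0,\dots,P_r$ the minimal parahorics properly containing $I$. They correspond to the simple roots $\alpha_0=\delta-\theta,\alpha_1,\dots,\alpha_r$ and to generators $s_i$ of the affine Weyl group $W$. Let $\Phi^+$ be the set of positive real roots, and put $\Inv(w)=\{\beta\in\Phi^+\mid w\beta<0\}$. For a word $(i_1,\dots,i_c)$ put
$$\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}.$$
If the word is reduced, the $\beta_j$ are distinct and make up $\Inv(s_{i_c}\cdots s_{i_1})$.

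A {\it weight} is a rational linear form on the span of the simple coroots. The weight $\rho$ is 1 on each of them, and $\Lambda_0$ is 1 on $\alpha_0^\vee$ and 0 on the others. Define
$$\Phi(\lambda)=\{\beta\in\Phi^+\mid\pr{\lambda-\rho}{\beta^\vee}\ge0\}.$$
Line bundles on $\Fl=LG/I$ correspond to integral weights: $\LL(\lambda)$ has degree $\pr{\lambda}{\alpha_i^\vee}$ on $P_i/I\cong\PP^1$. The relative tangent bundle of $\Fl\to LG/P_i$ is $\LL(\alpha_i)$. See \cite{faltings,kumar}.
\end{item0}

Let $\mathcal P$ be the smooth stack of $G$-bundles on $C$ with a reduction to $B$ at $x$. Enlarging the structure group at $x$ from $I$ to $P_i$ defines a $\PP^1$-bundle $\mathcal P\to\mathcal P_i$ over a stack of parahoric bundles \cite{heinloth}.

\begin{item0}{Definition}\label{X}
Let $N\subset C\setminus x$ be a finite subscheme and $G_N$ the algebraic group of maps $N\to G$. Let $\Y$ be a smooth connected algebraic stack of finite presentation with a morphism to $BG_N$. Put
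$$\X=\mathcal P\times_{BG_N}\Y,\qquad \X_i=\mathcal P_i\times_{BG_N}\Y,$$
where bundles are mapped to $BG_N$ by restriction to $N$. The fibers of the $\PP^1$-bundles $\pi_i:\X\to\X_i$ are the {\it Hecke lines}. The projection $\varpi:\X\to\Y$ factors through every $\pi_i$. It is smooth and surjective, since the stack of parabolic bundles trivialized along $N$ is smooth. Hence $\X$ is smooth.
\end{item0}

\begin{item0}{Example}\label{ex}
If $N$ is empty and $\Y$ is a point, $\X$ is a $G/B$-bundle over $\Bun_G$. For general $N$, taking $\Y$ to be a point adds a full level structure. Now let $G=SL_n$, let $N$ be a point $y$, and let $\Y=BP$ for a maximal parabolic $P$, so that the extra datum is a $d$-dimensional quotient of the fiber at $y$. Passing to the kernel maps $\X$ smoothly onto the stack of vector bundles with determinant $\OO(-dy)$. So our results apply to bundles of any rank and fixed determinant, and to the moduli spaces of stable ones.
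\end{item0}

\begin{stat}{Lemma}\label{trans}
A closed subset of $\X$ containing every Hecke line that it meets is the preimage of a closed subset of $\Y$. In particular, $\X$ is connected.
\end{stat}

\begin{pf}
Since $\varpi$ is open and surjective, it is enough to join any two $k$-points with isomorphic images in $\Y$ by a chain of Hecke lines. Such points give parabolic bundles $E$ and $E'$ with an isomorphism along $N$. Both bundles are trivial on $C\setminus x$ \cite{ds}. As $G$ is simply connected, $G(\OO(N))$ is generated by root subgroups, so $G(\OO(C\setminus x))\to G(\OO(N))$ is onto. The isomorphism therefore extends over $C\setminus x$. Thus $E'$ is obtained from $E$ by regluing at $x$ with an element of $LG$, and $LG$ is generated by the $P_i$.
\end{pf}

\begin{item0}{Definition}
The {\it weight} of a $\Q$-divisor on $\X$ is the $\lambda$ for which $\pr{\lambda}{\alpha_i^\vee}$ is its degree on the fibers of $\pi_i$. A divisor pulled back from $\Bun_G\times_{BG_N}\Y$ has weight $t\Lambda_0$ for some $t$, called its {\it level}. The line bundle $\LL$ has level 1, and a divisor pulled back from $\Y$ has level 0.
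\end{item0}

\section{Chains of Hecke lines}

Let $Z\subset\X$ be closed and irreducible. Then so is $\pi_i^{-1}\pi_i(Z)$. It either equals $Z$ or has codimension one less.

\begin{item0}{Definition}
Given a word $(i_1,\dots,i_c)$, put $Z_0=Z$ and $Z_j=\pi_{i_j}^{-1}\pi_{i_j}(Z_{j-1})$. The word {\it raises $Z$ to $Z_c$} if $Z_j\ne Z_{j-1}$ for all $j$.
\end{item0}

\begin{stat}{Lemma}\label{raise}
The image $\varpi(Z)$ is closed, and some word of length $\codim Z-\codim\varpi(Z)$ raises $Z$ to $\varpi^{-1}\varpi(Z)$.
\end{stat}

\begin{pf}
Raise $Z$ for as long as possible. Each step lowers the codimension by one and leaves the image in $\Y$ unchanged. Apply \eqref{trans} to the result.
\end{pf}

For any word, the chains of modifications $(E_0,\dots,E_c)$ of that type form the stack
$$\HH=\X\times_{\X_{i_1}}\X\times_{\X_{i_2}}\cdots\times_{\X_{i_c}}\X.$$
Let $\sigma,\tau:\HH\to\X$ send a chain to $E_0$ and $E_c$ respectively. Both are towers of $\PP^1$-bundles with sections. Let $\partial_j$ be the divisor where the $j$th modification is trivial, and $\partial=\sum\partial_j$. After trivializing $E_c$ at $x$, a geometric fiber of $\tau$ becomes the Bott-Samelson variety
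$$Q=P_{i_c}\times^I\cdots\times^IP_{i_1}/I,$$
and $\sigma|_Q$ factors through the multiplication map $Q\to\Fl$. The $\partial_j$ generate the Picard group of $Q$. The next lemma is standard; compare \cite{as,kumar,pasquier}.

\begin{stat}{Lemma}\label{bs}
{\rm(a)} If $D$ has weight $\lambda$, the class of $\sigma^*D$ on $Q$ is $\sum\pr{\lambda}{\beta_j^\vee}\,\partial_j$.

{\rm(b)} The canonical class of $Q$ is $-\sum(\pr{\rho}{\beta_j^\vee}+1)\,\partial_j$.

{\rm(c)} If the word is reduced and $H^0(Q,\OO(\sum n_j\partial_j))\ne0$, then every $n_j\ge0$.
\end{stat}

\begin{pf}
Let $L_j(\lambda)$ be the class of the pullback of $\LL(\lambda)$ by $[p_c,\dots,p_1]\mapsto p_c\cdots p_{j+1}I$. So $L_c(\lambda)=0$, and $L_0(\lambda)$ is the class in (a). With $i=i_j$, we have
$$L_{j-1}(\lambda)=L_j(s_i\lambda)+\pr{\lambda}{\alpha_i^\vee}\,\partial_j.$$
Indeed, on the $\PP^1$-bundle that chooses $E_{j-1}$, the two sides have the same fiber degree, and they agree on the section $\partial_j$, whose normal bundle is $L_j(\alpha_i)$. Iterating gives (a).

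The same identity, applied to $\alpha_i$ and to $\rho$, shows that the relative tangent class $L_{j-1}(\alpha_i)$ equals $L_{j-1}(\rho)-L_j(\rho)+\partial_j$. Summing gives $-K_Q=L_0(\rho)+\partial$, hence (b).

For a reduced word, $Q\setminus\partial$ is a single orbit of $U$, which acts on $Q$ through a unipotent algebraic group. A nonzero space $H^0(Q,\OO(\sum n_j\partial_j))$ of functions on $Q\setminus\partial$ therefore contains a nonzero invariant function, which must be constant. This gives (c).
\end{pf}

Now suppose that the word raises $Z$ to $Z_c$. Choose a smooth morphism $S\to\X$ from a connected affine scheme whose image meets $Z_c$, and a generic point $s$ of the preimage of $Z_c$. Let $H\to S$ be the base change of $\tau$. It is a projective morphism of smooth varieties. We still write $\sigma$ for the smooth morphism $H\to\X$, and put $\tilde Z=\sigma^{-1}(Z)\subset H$.

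\begin{stat}{Proposition}\label{slice}
The set $\tilde Z\cap H_s$ is finite and nonempty. Its points are closed in $H_s$, are generic points of $\tilde Z$, and lie outside $\partial$. Moreover the word is reduced.
\end{stat}

\begin{pf}
By construction $\tilde Z$ maps onto the preimage of $Z_c$ in $S$. Both have pure dimension $\dim S+c-\codim Z$. So a point of $\tilde Z$ over $s$ is a generic point of $\tilde Z$, with residue field finite over that of $s$. The preimage of $Z$ in $\HH$ is irreducible and is not contained in $\partial$, and $H\to\HH$ is smooth. Hence no generic point of $\tilde Z$ lies in $\partial$.

If the word were not reduced, the image of $Q\to\Fl$ would have dimension less than $c$, so all nonempty fibers of this map would have positive dimension. But the geometric fiber of $\tilde Z$ over $s$ is a union of such fibers, and it is finite and nonempty.
\end{pf}

\section{The bound on centers}

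For multiplier ideals and singularities of pairs we refer to Lazarsfeld \cite[Ch.\ 9]{laz} and Koll\'ar \cite{kollar2}. Multiplier ideals commute with smooth pullback, so they make sense on smooth stacks.

\begin{item0}{Definition}\label{center}
Let $D$ be an effective $\Q$-divisor on a smooth variety. An irreducible closed subset $Z$ is a {\it center} of $D$ if

(a) some prime divisor on a birational model, with image $Z$, has log discrepancy $\le0$ with respect to $D$; and

(b) in a neighborhood of the generic point of $Z$, the divisor $D$ is log canonical outside $Z$.

A log resolution of $D$ and the ideal $\mathfrak a$ of $Z$ shows that this is equivalent to the following: for every $\eta>0$ and all sufficiently small $\varepsilon>0$, the set $Z$ is an irreducible component of the zero locus of $\J((1-\varepsilon)D\cdot\mathfrak a^\eta)$. The notion is therefore local in the smooth topology. An irreducible closed subset of a smooth stack is a center if the components of its preimages in smooth charts are centers.
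\end{item0}

We use the relative form of Nadel vanishing \cite[\S9.4]{laz}. Let $H$ be smooth and projective over an affine variety, $\Delta$ an effective $\Q$-divisor, $\mathfrak a$ an ideal, and $A,F$ integral divisors with $\mathfrak a(A)$ globally generated. If $F-K_H-\Delta-\eta A$ is relatively ample, then
\begin{equation}\label{nadel}
H^1\bigl(H,\J(\Delta\cdot\mathfrak a^\eta)(F)\bigr)=0.
\end{equation}

\begin{stat}{Theorem}\label{main}
Let $D$ be an effective $\Q$-divisor of weight $\lambda$ on $\X$, and let $Z$ be a center of $D$.

{\rm(a)} If $(i_1,\dots,i_c)$ raises $Z$, then $\Inv(s_{i_c}\cdots s_{i_1})\subset\Phi(\lambda)$.

{\rm(b)} We have $\codim Z-\codim\varpi(Z)\le|\Phi(\lambda)|$.

{\rm(c)} If $\Phi(\lambda)$ is finite, the number of centers with a given image in $\Y$ is bounded in terms of $G$ and $\lambda$ alone.
\end{stat}

\begin{pf}
Let $Z^1,\dots,Z^n$ be distinct centers, with $n\ge1$, all raised by the same word to the same closed set. Choose $S$, $s$ and $H$ as before \eqref{slice}, and choose points $y_\nu\in\tilde Z^\nu\cap H_s$. These are distinct, and their closures have equal dimension and are centers of $\sigma^*D$. Put
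$$l_j=\pr{\lambda}{\beta_j^\vee},\qquad b_j=\pr{\lambda-\rho}{\beta_j^\vee},\qquad F=\sum\lfloor b_j\rfloor\,\partial_j.$$
We claim that evaluation at the $y_\nu$ is surjective:
\begin{equation}\label{onto}
H^0(H_s,\OO(F))\longrightarrow\bigoplus_\nu\kappa(y_\nu)\longrightarrow0.
\end{equation}

Let $\mathfrak a$ be the ideal of the union of the closures of the $y_\nu$. Choose a relatively ample $A=\sum a_j\partial_j$ with $\mathfrak a(A)$ globally generated. For rational $0<\varepsilon\ll\eta\ll1$, the numbers
$$e_j=\lfloor b_j\rfloor-b_j+1+\varepsilon l_j-2\eta a_j$$
are positive. Put $\Delta=(1-\varepsilon)\sigma^*D+\sum e_j\partial_j$ and $\J=\J(\Delta\cdot\mathfrak a^\eta)$. By \eqref{bs}(a) and (b), the divisor $F-K_H-\Delta-\eta A$ has the class of $\eta A$ on every fiber over $S$, so it is relatively ample. By \eqref{nadel},
$$H^0(H,\OO(F))\longrightarrow H^0(H,(\OO/\J)(F))$$
is surjective. It remains so after localizing $S$ at $s$.

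Since $y_\nu\notin\partial$, the added boundary plays no part near $y_\nu$. By \eqref{center}, $y_\nu$ is thus a generic point of the zero scheme of $\J$. After localization at $s$ it is also a closed point, by \eqref{slice}. So it is a connected component of that scheme, whatever $\J$ may be elsewhere. The localized sections of $\OO(F)$ therefore map onto $\bigoplus\kappa(y_\nu)$. This map factors through restriction to $H_s$, which proves \eqref{onto}.

It follows that $\dim H^0(Q,\OO(F))\ge n\ge1$. The word is reduced, so \eqref{bs}(c) gives $b_j\ge0$ for every $j$. This is (a). Applying it to the word of \eqref{raise} gives (b).

For (c), each center with image $Y$ is raised to $\varpi^{-1}(Y)$ by one of the finitely many words of length at most $|\Phi(\lambda)|$. Each word accounts for at most $\dim H^0(Q,\OO(F))$ centers, a number depending only on the word and $\lambda$.
\end{pf}

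\section{Theta divisors}

\begin{stat}{Lemma}\label{count}
For $0\le t<h$, we have $|\Phi(t\Lambda_0)|=n(t)\le h\dim G/(6(h-t))$. Also $n(t)=0$ for $t<1$, and $n(1)=1$. For $t\ge h$, the set $\Phi(t\Lambda_0)$ is infinite.
\end{stat}

\begin{pf}
The positive real roots are $\alpha+a\delta$ with $a\ge0$ and $-\alpha+a\delta$ with $a\ge1$, where $\alpha$ is a positive root of $G$. For $\beta=\pm\alpha+a\delta$,
$$\pr{\rho-t\Lambda_0}{\beta^\vee}=\frac2{(\alpha,\alpha)}\Bigl(\pm(\bar\rho,\alpha)+a(h-t)\Bigr).$$
If $t<h$, this is $\le0$ exactly when the sign is negative and $a\le(\bar\rho,\alpha)/(h-t)$. If $t\ge h$, it is $\le0$ whenever the sign is negative. The upper bound follows from $\sum_{\alpha>0}(\bar\rho,\alpha)=2(\bar\rho,\bar\rho)$ and the Freudenthal-de Vries formula $(\bar\rho,\bar\rho)=h\dim G/12$. Finally $(\bar\rho,\alpha)\le h-1$, with equality only for $\alpha=\theta$.
\end{pf}

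The theorem of the introduction now follows from \eqref{main}(b) and (c), by pulling back along the $G/B$-bundle $\mathcal P\to\Bun_G$. In terms of log canonical thresholds it reads as follows.

\begin{stat}{Corollary}\label{lct}
Let $D$ be the divisor of a nonzero theta function of level $m>0$.

{\rm(a)} If $\gamma D$ has a center of codimension $c$, then
$$\gamma\ \ge\ \frac hm\left(1-\frac{\dim G}{6c}\right).$$

{\rm(b)} The divisor $\frac1mD$ is log canonical, and its log canonical centers are divisors. In particular, $D$ has multiplicity less than $mc$ along any irreducible closed substack of codimension $c\ge2$.
\end{stat}

\begin{pf}
In (a), either $\gamma m\ge h$, or $c\le n(\gamma m)$ and we use \eqref{count}. For (b), if $\gamma m<1$ then $\gamma D$ has no centers, so it is klt. Centers of $\frac1mD$ have codimension at most $n(1)=1$. A substack of codimension $c$ along which $D$ has multiplicity at least $mc$ would be a center, as one sees by blowing it up.
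\end{pf}

For $m<h$, rationality of the singularities can also be tested in a codimension independent of the genus.

\begin{stat}{Corollary}
Let $D\subset\Bun_G$ be a reduced divisor of level $m<h$. If $D$ is normal with rational singularities outside a closed subset of codimension greater than $n(m)$ in $\Bun_G$, then it is so everywhere.
\end{stat}

\begin{pf}
A reduced hypersurface in a smooth variety is normal with rational singularities exactly where it is purely log terminal \cite[\S\S7, 11]{kollar2}. That is, every divisor with image of codimension at least 2 has positive log discrepancy. An irreducible component of the locus where this fails is a center of $D$, so has codimension at most $n(m)$.
\end{pf}

\section{Bundle chains on nodal curves}

Let $\Sigma$ be a simplicial stacky fan supported in the Weyl chamber of $G$. Martens-Thaddeus \cite[\S\S3--4]{mt} construct a smooth stack $\mathcal M_G(\Sigma)$ of finite presentation parametrizing framed $\Sigma$-stable bundle chains. It has an action of $G\times G$ with finitely many orbits. The dense orbit is $G$, and its complement is a divisor with normal crossings. The stack is proper when $\Sigma$ covers the chamber.

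Let $C$ be the normalization of an irreducible curve $C_0$ with $\nu$ nodes, and let $N$ consist of the $2\nu$ points over the nodes. Put
$$\Y=[\mathcal M_G(\Sigma)^\nu/G^{2\nu}],\qquad \mathcal B=\Bun_G\times_{BG_N}\Y.$$
A point of $\mathcal B$ is a bundle on $C$ with a bundle chain attached across each pair of points. Thus $\mathcal B$ contains the stack of $G$-bundles on $C_0$ as the complement of a normal crossings divisor $\partial\mathcal B$. Call the preimages of the points of $\Y$ the {\it strata}.

\begin{stat}{Theorem}
Let $D$ be an effective $\Q$-divisor of level $t$ on $\mathcal B$.

{\rm(a)} If $t<h$, every center of $D$ lies, with codimension at most $n(t)$, in the closure of a stratum.

{\rm(b)} If $t\le1$ and the support of $D$ contains no stratum, then $D+\partial\mathcal B$ is log canonical.
\end{stat}

\begin{pf}
An irreducible closed subset of $\Y$ is the closure of a point, so (a) is \eqref{main}(b). For (b), the divisor $(1-\varepsilon)(D+\partial\mathcal B)$ has level less than 1. By (a), any component of its non-klt locus is the closure of a stratum. But near the generic point of a stratum the divisor is $(1-\varepsilon)\partial\mathcal B$, which is klt.
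\end{pf}

Alexeev-Brion \cite[\S5]{ab} prove a statement like (b) on reductive varieties, with a sufficiently small coefficient for $D$. Here the coefficient allowed for a section of level $m$ is $1/m$, for every curve and every fan.

\section{Sharpness}

\begin{stat}{Theorem}\label{sharp}
Let $\lambda$ be a dominant weight, and let $c$ be an integer with $1\le c\le|\Phi(\lambda)|$. Take $C=\PP^1$, $x=0$, $N$ a large multiple of $\infty$, and $\Y$ a point. Then some effective $\Q$-divisor of weight $\lambda$ on $\X$ has a log canonical center of codimension $c$.
\end{stat}

In particular, at level $h$ centers of every codimension occur.

\medskip
\begin{pf}
Step (1): the Birkhoff strata. We recall some standard facts \cite{kt,kumar,ls}. Let $\Gamma$ be the kernel of $G(\C[z^{-1}])\to G_N$, so that $\X=[\Gamma\backslash\Fl]$. The opposite Iwahori subgroup $I^-\subset G(\C[z^{-1}])$ acts on $\X$ through $I^-/\Gamma$. Its orbits $\X^v$ are indexed by $v\in W$ and have codimension $\ell(v)$, and $\pi_i^{-1}\pi_i(\X^v)=\X^v\cup\X^{vs_i}$. So if $v=s_{i_\ell}\cdots s_{i_1}$ is reduced, $(i_1,\dots,i_\ell)$ raises the closure of $\X^v$. The orbits with $\ell(v)\le c$ form an open substack $\mathcal U$ of finite type. The Schubert cell $UvI/I$ is a transverse slice to $\X^v$. It is an affine space with a coordinate for each $\gamma\in\Inv(v^{-1})$.

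Choose $m>0$ with $m\lambda$ integral. Let $V$ be the irreducible integrable module of highest weight $m\lambda$. Grade it so that the highest weight line has degree 0 and the negative simple root vectors have degree 1. The extremal line corresponding to $v$ has degree
$$d(v)=m\sum_{\beta\in\Inv(v)}\pr{\lambda}{\beta^\vee}.$$
Let $e_0$ be the largest $d(v)$ with $\ell(v)\le c$. The spaces $R_e=(V/V_{>e})^*$ for $e\le e_0$ are finite-dimensional $I^-$-stable spaces of sections of $\LL(m\lambda)$. If $N$ is large, $\Gamma$ acts trivially on them, so they descend to linear systems on $\X$. They have two properties.

(i) If $d(v)\le e$, then $R_e$ has no base point on $\X^v$.

(ii) Give each coordinate on $UvI/I$ the height of its root as weight. Then every section in $R_e$ vanishes at the origin to weighted order at least $d(v)-e$.

For (i), take the form dual to the extremal line. For (ii), a form of degree $e'$ restricts to a weighted homogeneous polynomial of degree $d(v)-e'$.

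\smallskip
Step (2): the word. We follow the ray $\rho-t\lambda$ through the chambers. Put $w_0=1$ and $t_0=0$. Suppose $w_{j-1}(\rho-t_{j-1}\lambda)$ is dominant. Let $t_j\ge t_{j-1}$ be the largest $t$ for which $w_{j-1}(\rho-t\lambda)$ is dominant; it exists because $\lambda$ is nonzero and dominant, hence positive on $\alpha_0^\vee+\theta^\vee$. There is then an $i$ such that $\beta_j=w_{j-1}^{-1}\alpha_i$ satisfies
\begin{equation}\label{tj}
\pr{\lambda}{\beta_j^\vee}>0,\qquad t_j\pr{\lambda}{\beta_j^\vee}=\pr{\rho}{\beta_j^\vee}.
\end{equation}
Put $w_j=s_iw_{j-1}$. Then $w_j(\rho-t_j\lambda)$ is dominant. Also $\beta_j$ is positive, so $\ell(w_j)=j$ and $\Inv(w_j)=\{\beta_1,\dots,\beta_j\}$.

If $0\le t<t_j$ and $\beta\in\Phi(t\lambda)$, then $\pr{\rho-t_j\lambda}{\beta^\vee}<0$. As $w_{j-1}(\rho-t_j\lambda)$ is dominant, this shows
\begin{equation}\label{incl}
\Phi(t\lambda)\subset\Inv(w_{j-1})\qquad(0\le t<t_j).
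\end{equation}
Since $|\Phi(\lambda)|\ge c$, it follows that $t_c\le1$.

\smallskip
Step (3): the divisor. For $1\le j\le c$, let $\Theta_j$ be $1/m$ times the average of two general members of $R_{d(w_{j-1})}$. Define $\Theta$ likewise from $R_{e_0}$. Each has weight $\lambda$. Put
$$D_j=\sum_{l=1}^j(t_l-t_{l-1})\,\Theta_l,\qquad D=D_c+(1-t_c)\,\Theta.$$
These have weights $t_j\lambda$ and $\lambda$. For $0<u\le1$, Bertini's theorem on a log resolution shows that $\J(uD_j)$ and $\J(uD)$ agree on $\mathcal U$ with the multiplier ideals of the corresponding products of powers of base ideals. In particular they are $I^-$-invariant there.

We claim that $uD_j$ is klt on $\mathcal U$ for $u<1$. This is clear for $j=0$. If it first fails for $j$, the non-klt locus has a component whose generic point is that of some $\X^v\subset\mathcal U$. By \eqref{main}(a) and \eqref{incl}, $\Inv(v)\subset\Inv(w_{j-1})$, so $d(v)\le d(w_{j-1})$. By (i), $\J(uD_j)=\J(uD_{j-1})$ along $\X^v$, a contradiction. Since $R_{e_0}$ has no base point on $\mathcal U$, we conclude that $D$ is log canonical on $\mathcal U$.

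\smallskip
Step (4): the center. Put $w=w_c$, and take the weighted blow-up of the slice to $\X^w$ with the weights in (ii). The log discrepancy of its exceptional divisor over the smooth slice is the sum of the heights of the roots in $\Inv(w^{-1})$. This is the height of $\rho-w\rho$ in the affine root lattice, namely $\sum_j\pr{\rho}{\beta_j^\vee}$. On the other hand, by (ii) and \eqref{tj}, the order of $D$ along the exceptional divisor is at least
$$\sum_{l=1}^c(t_l-t_{l-1})\sum_{j=l}^c\pr{\lambda}{\beta_j^\vee}=\sum_{j=1}^ct_j\pr{\lambda}{\beta_j^\vee}=\sum_{j=1}^c\pr{\rho}{\beta_j^\vee}.$$
So the closure of $\X^w$ is a log canonical center of $D$. It has codimension $c$.
\end{pf}

\section{Positive characteristic}

Let $k$ have characteristic $p>0$ and let $q>1$ be a power of $p$. Let $f$ be a nonzero section of a line bundle on $\X$, and let $\lambda$ be the weight of $\operatorname{div}(f)/(q-1)$. Following Schwede \cite{schwede}, call an irreducible closed $Z\subset\X$ an {\it $F$-pure center} if, at the generic points of its preimages in smooth charts,
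$$f\in(\mathfrak m^{[q]}:\mathfrak m),\qquad f\notin\mathfrak m^{[q]},$$
where $\mathfrak m$ is the maximal ideal. Iterating the trace of Frobenius will now take the place of vanishing.

\begin{stat}{Theorem}
Parts {\rm(a)} and {\rm(b)} of {\rm\eqref{main}} hold for every $F$-pure center $Z$.
\end{stat}

\begin{pf}
As before, it is enough to prove (a). Take $S$, $s$, $H$ and a point $y\in\tilde Z\cap H_s$ as in \eqref{slice}. Put $l_j=\pr{\lambda}{\beta_j^\vee}$ and $r_j=\pr{\rho}{\beta_j^\vee}$. After shrinking $S$ around $s$, the formulas \eqref{bs}(a) and (b) hold for the corresponding line bundles on $H$ itself. So $f$ becomes a function on the affine variety $H\setminus\partial$ with a pole of order at most $(q-1)l_j$ along $\partial_j$. There is also a nowhere vanishing top form $\Omega$ on $H\setminus\partial$ with a pole of order $r_j+1$ along $\partial_j$.

Let $R=\OO(H\setminus\partial)\otimes_{\OO(S)}\OO_{S,s}$. Define $\phi:R\to R$ by $\phi(u)\Omega=\operatorname{Tr}(fu\Omega)$, where $\operatorname{Tr}$ is the trace of the $q$th power Frobenius. By Fedder's lemma \cite{fedder}, $\phi$ induces a nonzero $q^{-1}$-linear endomorphism of $\kappa(y)$, which is then surjective. Since $\kappa(y)$ is a quotient of $R$ and is finite over $\kappa(s)$, some finitely generated $\OO_{S,s}$-submodule $M\subset R$ maps onto it. Hence $\phi^e(M)\ne0$ for every $e$.

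Fix $j$, and write $\deg u$ for the order of pole of $u$ along $\partial_j$. This is bounded above on $M$. It is nonnegative on $R\setminus0$, by \eqref{bs}(c) on the geometric generic fiber. The trace divides by $q$ the order of pole relative to logarithmic forms, so
$$\deg\phi(u)+r_j\le\frac{\deg u+(q-1)l_j+r_j}q.$$
With $b=l_j-r_j$, this reads $\deg\phi(u)-b\le(\deg u-b)/q$. Choosing $u\in M$ with $\phi^e(u)\ne0$ gives $-b\le(\deg u-b)/q^e$. Letting $e\to\infty$, we obtain $b\ge0$, that is, $\beta_j\in\Phi(\lambda)$.
\end{pf}

\section{Relationship with thresholds on flag varieties}

The theorem contains a statement about ordinary flag varieties.

\begin{stat}{Corollary}
Let $D$ be an effective $\Q$-divisor on $G/P$ whose class is the weight $\lambda$ of $G$. The codimension of a center of $D$ is at most the number of positive roots $\alpha$ of $G$ with $\pr{\lambda}{\alpha^\vee}\ge\pr{\bar\rho}{\alpha^\vee}$.
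\end{stat}

\begin{pf}
By pulling back we may assume $P=B$. Take $C=\PP^1$, $N=\infty$ and $\Y$ a point. The open substack of $\X$ where the bundle is trivial is $G/B$. Extend $D$ and its center to $\X$ by taking closures, and raise the center using only the indices $i\ne0$. Any two points of $G/B$ are joined by a chain of such Hecke lines, so this ends with all of $\X$. The roots given by \eqref{main}(a) are then roots of $G$.
\end{pf}

If all the coefficients $\pr{\lambda}{\alpha_i^\vee}$ are less than 1, there are no such roots and $D$ is klt. This is the bound found by Hwang \cite{hwang} in Picard number one and by Pasquier \cite{pasquier} and Smirnov \cite{smirnov} in general. On $\PP^n$, the corollary says that a center of codimension $c$ requires degree at least $c$. That inequality goes back to Cheltsov-Park \cite{cp} and de Fernex-Ein-Musta\c t\u a \cite{dem}, and the use of Nadel vanishing on a slice in \S3 is modeled on this case. On a Grassmannian, a divisor of degree $t$ has centers of codimension at most $\lfloor t\rfloor(\lfloor t\rfloor+1)/2$.

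In all these cases the number of roots is finite to begin with. For the loop group it is infinite, and the critical level is exactly where infinitely many of them begin to satisfy the inequality.

\end{document}
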